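# Stationary Nash equilibria in shortest path games: teams of two and the bi-shortest path conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boros, Franciosa, Gurvich and Vyalyi proved that every positive $n$-person shortest path game on a symmetric digraph has a Nash equilibrium in pure stationary strategies. We show that symmetry is needed only for moves between teams, where the players are partitioned arbitrarily into teams of at most two. The equilibrium reaches the terminal whenever the terminal is reachable, and it can be computed with $O(m\log m)$ operations on a digraph with $m$ edges. The team size two is best possible. The case of a single team proves the bi-shortest path conjecture. We also prove an $n$-player version of the graph-theoretic form of that conjecture on arbitrary digraphs.

## 1. Introduction

### 1.1 The model

Let $G=(V,E)$ be a finite digraph, with loops and parallel edges allowed. We write $e=(u,v)$ for an edge with tail $u$ and head $v$. Paths are simple, while walks need not be.

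A *terminal* $t$ is the only vertex without outgoing edges; several terminals can always be merged into one. The other vertices are partitioned into possibly empty sets $V_1,\dots,V_n$, and player $i$ *owns* $V_i$. Each player has a cost function $\ell_i:E\to\mathbb R$. The game is *positive* if all costs are positive. An initial vertex $s\ne t$ is given.

A pure stationary *profile* $\pi$ chooses an outgoing edge $\pi(u)$ at every $u\neq t$. Its *play* is the walk from $s$ along the chosen edges. If the play reaches $t$, player $i$ pays the sum of $\ell_i$ over its edges. Otherwise every player pays $+\infty$. The profile is a *Nash equilibrium* (NE) if no player can pay less by changing the choices at her own vertices. It is *terminal* if its play reaches $t$.

An edge is *available to $i$* under $\pi$ if its tail is in $V_i$ or it is chosen by $\pi$. A profile with terminal play $P$ is an NE exactly when, for each $i$, no $s$–$t$ path of edges available to $i$ has $\ell_i$-cost less than $\ell_i(P)$.

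If $t$ is unreachable from $s$, every profile is an NE. **We assume from now on that $t$ is reachable from $s$.**

### 1.2 Previous results

The best results we know of for positive games are the following.

* **Symmetric digraphs.** Boros, Franciosa, Gurvich and Vyalyi [1, Theorem 1] proved that a terminal NE exists for every $n$ if each edge $(u,v)$ with $v\ne t$ has a reverse edge $(v,u)$. Their proof uses lexicographic improvement and states no polynomial time bound.
* **Two players.** Boros, Elbassioni, Gurvich and Vyalyi [2] proved that for $n=2$ an NE exists on every digraph and can be found in polynomial time. It is terminal if one of the players can force the play to reach $t$. Otherwise their equilibrium costs $+\infty$ to both players. That a *terminal* NE always exists is the **bi-shortest path conjecture** of Gurvich [3], left open in [2, Conjecture 2].
* **Three players.** Gurvich and Oudalov [4] constructed a positive three-person game with no NE.
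* **Play-once games.** Boros and Gurvich [5] proved that an NE exists if every player owns a single vertex.

In a *terminal game*, only edges into $t$ have nonzero cost, and infinite plays are worst for everyone. Besides the cases above, such games are known to have a terminal NE when there are at most three terminal outcomes [6].

### 1.3 New results

Call an edge $(u,v)$ *refusable* if $v=t$, or there is an edge $(v,u)$, or there is a loop at $v$.

**Theorem 1.** *Suppose the players of a positive $n$-person shortest path game are partitioned into teams of at most two, and every edge whose ends are owned by different teams is refusable. Then the game has a terminal NE in pure stationary strategies. Given the teams, one can be computed with $O(m\log m)$ arithmetic and other elementary operations, where $m=|E|$.*

No condition is imposed on edges inside a team. Theorem 1 of [1] is already implied by the case of one-player teams. Teams of three cannot be allowed, by the example of [4] regarded as a single team. A single team of two gives the following strengthening of the finite existence theorem of [2].

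**Corollary 2 (the bi-shortest path conjecture).** *Every finite positive two-person shortest path game in which $t$ is reachable from $s$ has a terminal NE in pure stationary strategies.*

The conjecture was originally stated in terms of paths. For each $i$, let $\mathcal P_i$ be the set of $s$–$t$ paths that are $\ell_i$-shortest after some stationary strategies of the other players are fixed. The conjecture asserts that $\mathcal P_1\cap\mathcal P_2\neq\emptyset$ when $n=2$. In this form it holds for every $n$, although equilibria need not exist.

**Theorem 3.** *In every positive $n$-person shortest path game, on an arbitrary digraph, $\mathcal P_1\cap\dots\cap\mathcal P_n\ne\emptyset$.*

Theorem 1 also gives a new class of terminal games with equilibria.

**Corollary 4.** *The existence statement of Theorem 1 holds for arbitrary real costs, provided no player has a negative cycle and infinite plays cost $+\infty$. In particular, it holds for terminal games with any number of outcomes.*

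The existence of an NE in terminal games on arbitrary digraphs is not settled here.

### 1.4 Method

We use three known ideas: certifying an equilibrium by the signs of reduced costs [2], the min–max version of Dijkstra's algorithm [7], and sending a deviator back along a reverse edge [1]. Threats that depend on the deviator, as in Theorem 3, are standard for equilibria with memory; see [8].

The potentials in [2] are zero-sum values, and they are infinite wherever a player cannot force termination. Section 2 replaces them by finite potentials built in layers. Section 3 shows that the resulting two-person equilibria survive certain free jumps by the deviator. Section 4 joins these equilibria across teams, so that each excursion outside a team's region amounts to such a jump.

## 2. Finite potentials on an arbitrary digraph

In this section the game is positive, and $G$ and $n$ are arbitrary. Put
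$$L=\max_i\sum_{e\in E}\ell_i(e),\qquad K=4L.$$

### 2.1 Attractors

For a set $X\ni t$, the *attractor* $\operatorname{Attr}_i(X)$ is the least set $A\supseteq X$ that contains

* every vertex of $V_i$ with an edge into $A$, and
* every nonterminal vertex outside $V_i$ all of whose edges end in $A$.

The next lemma is essentially the algorithm of [7].

**Lemma 5.** *Let $A=\operatorname{Attr}_i(X)$. Every $f:X\to\mathbb R$ extends to $A$ so that $f\le \max_X f+L$ and, for $u\in A\setminus X$,*
$$
f(u)=\begin{cases}
\min\{\ell_i(e)+f(v): e=(u,v),\ v\in A\},& u\in V_i,\\
\max\{\ell_i(e)+f(v): e=(u,v)\},& u\notin V_i.
\end{cases}\tag{1}
$$

*Proof.* Call a vertex without a value *eligible* if it is in $V_i$ and some successor has a value, or if it is outside $V_i$ and all successors have values. Its tentative value is the corresponding minimum or maximum over the successors that have values. Repeatedly choose an eligible vertex of least tentative value and assign it that value. The vertices valued in this way are exactly those of $A\setminus X$.

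When $v$ receives its value, every tentative value that appears or changes is larger than $f(v)$, by positivity. So values are assigned in nondecreasing order. A successor valued later therefore cannot lower an earlier minimum, which proves (1). Finally, each assigned value is the cost of a path to some $x\in X$, plus $f(x)$. This gives the upper bound. ∎

Define $W_0=\{t\}$ and $A_i^0=\emptyset$, and for $j\ge1$ put
$$A_i^j=\operatorname{Attr}_i(W_{j-1}),\qquad W_j=\bigcup_i A_i^j,\qquad D_j=W_j\setminus W_{j-1}.$$
Thus $W_{j-1}\subseteq A_i^j\subseteq W_j$.

Let $q$ be least with $W_{q+1}=W_q$. A vertex with an edge into $W_{j-1}$ belongs to its owner's attractor $A_i^j$. Hence $W_q$ is exactly the set of vertices that can reach $t$. Put $U=V\setminus W_q$. No edge leaves $U$.

### 2.2 The construction

We define potentials $\varphi_i:V\to\mathbb R$, and an outgoing edge $\sigma(u)$ at each $u\in W_q\setminus\{t\}$. Start with $\varphi_i(t)=0$ for all $i$. At the start of round $j=1,\dots,q$, all potentials are defined on $W_{j-1}$. The round has two steps.

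**Step 1.** For each $i$, extend $\varphi_i$ from $W_{j-1}$ to $A_i^j$ by Lemma 5.

Call $u\in D_j\cap V_i$ *decided* if $u\in A_i^j$. In that case let $\sigma(u)$ be an edge attaining the minimum in (1). The other vertices of $D_j$ are *undecided*.

At a decided vertex, call only $\sigma(u)$ *permitted*. At an undecided vertex, call all outgoing edges permitted. For every player $k$, equation (1) gives
$$
u\in D_j\cap A_k^j,\ \ e=(u,v)\text{ permitted}
\quad\Longrightarrow\quad
v\in A_k^j\ \text{ and }\ \ell_k(e)+\varphi_k(v)\le\varphi_k(u).\tag{2}
$$
Indeed, if $k$ owns $u$, then $u$ is decided and $e$ attains the minimum. Otherwise $\varphi_k(u)$ is a maximum over all edges out of $u$.

Every vertex of $D_j$ lies in some $A_k^j$. So by (2), permitted edges end in $W_j$ and form no cycle in $D_j$.

**Step 2.** Process the vertices of $D_j$ in an order in which the head of each permitted edge inside $D_j$ precedes its tail. When $u$ is processed, all potentials are already defined at the heads of its permitted edges.

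If $u$ is undecided and owned by $i$, first choose $\sigma(u)$ to minimize $\ell_i(e)+\varphi_i(v)$ over all edges $e=(u,v)$.

Then, whether or not $u$ is decided, write $\sigma(u)=(u,v)$. For each $k$ with $u\notin A_k^j$, set
$$
\varphi_k(u)=\begin{cases}
jK,& v\in A_k^j,\\
\ell_k(\sigma(u))+\varphi_k(v),& v\notin A_k^j.
\end{cases}\tag{3}
$$
In the first case we call $u$ a *$k$-reset*. A $k$-reset is never owned by $k$, since a vertex of $V_k$ with an edge into $A_k^j$ belongs to $A_k^j$.

After round $q$, put $\varphi_i=(q+1)K$ on $U$ for all $i$.

Every edge $\sigma(u)$ is permitted. Therefore following $\sigma$ from any vertex of $W_q$ gives a path to $t$.

**Lemma 6.** *For every $i$ and $1\le j\le q$,*
$$\varphi_i\le jK-2L\ \text{ on }A_i^j,\qquad \varphi_i\ge jK\ \text{ on }V\setminus A_i^j.$$

*Proof.* Since $K=4L$, it suffices to prove the following bounds for $0\le j\le q$:
$$jK\le\varphi_i\le jK+L\quad\text{on }W_j\setminus A_i^j,\tag{4}$$
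$$jK\le\varphi_i\le jK+2L\quad\text{on }A_i^{j+1}\setminus W_j.\tag{5}$$

For $j=0$, (4) is trivial. For $j\ge1$, follow $\sigma$ from $u\in W_j\setminus A_i^j$ to the last vertex before it enters $A_i^j$. That vertex is an $i$-reset. By (3), $\varphi_i(u)$ equals $jK$ plus the cost of the path followed. This proves (4).

The upper bound in (5) follows from (4) and Lemma 5 by induction on $j$.

For the lower bound, take $u\in A_i^{j+1}\setminus W_j$ with least $\varphi_i(u)$. Note that $u\notin A_i^j$. If $u\in V_i$, no edge out of $u$ ends in $A_i^j$. If $u\notin V_i$, at least one edge out of $u$ ends outside $A_i^j$. In either case, (1) gives a successor $v\in A_i^{j+1}\setminus A_i^j$ with $\varphi_i(v)<\varphi_i(u)$. By minimality, $v\in W_j\setminus A_i^j$. Now (4) gives $\varphi_i(u)>jK$. ∎

Define the *reduced cost* of $e=(u,v)$ by
$$\bar\ell_i(e)=\ell_i(e)+\varphi_i(v)-\varphi_i(u).$$
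At each nonterminal $u\notin V_i$, choose an outgoing edge $\tau_i(u)$, the *threat against $i$*, as follows.

* If $u\in D_j\cap A_i^j$, take an edge attaining the maximum in (1).
* If $u\in D_j\setminus A_i^j$ is not an $i$-reset, take $\sigma(u)$.
* If $u\in D_j$ is an $i$-reset, take an edge with head outside $A_i^j$. One exists because $u\notin A_i^j$.
* If $u\in U$, take any edge.

**Proposition 7.** *For every player $i$:*

*(a) every edge with tail in $V_i$ has $\bar\ell_i\ge0$;*

*(b) every edge $\sigma(u)$ has $\bar\ell_i\le0$;*

*(c) every edge $\tau_i(u)$ has $\bar\ell_i\ge0$.*

*Proof.* Edges with tail in $U$ have $\bar\ell_i=\ell_i>0$. So consider a tail $u\in D_j$.

(a) Suppose $u$ is decided. Edges into $A_i^j$ are covered by (1), and all other edges by Lemma 6. Suppose $u$ is undecided. It is not an $i$-reset, so (3) and the choice of $\sigma(u)$ give $\varphi_i(u)=\min_{e=(u,v)}(\ell_i(e)+\varphi_i(v))$.

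(b) If $u\in A_i^j$, use (2). If $u\notin A_i^j$ and $u$ is not an $i$-reset, the reduced cost is zero by (3). If $u$ is an $i$-reset, Lemma 6 bounds the reduced cost above by $L+(jK-2L)-jK<0$.

(c) In the first two cases of the definition of $\tau_i$, the reduced cost is zero. In the third, $\varphi_i(u)=jK$, while the head has potential at least $jK$ by Lemma 6. ∎

### 2.3 Proofs of Theorem 3 and Corollary 2

The following observation is the certificate used in [2].

**Lemma 8.** *Let $P$ be an $s$–$t$ path in a digraph with nonnegative costs. Suppose that, for some potential, reduced costs are nonpositive on $P$ and nonnegative on all other edges. Then $P$ is a cheapest $s$–$t$ walk.*

*Proof.* Since costs are nonnegative, it suffices to compare $P$ with a path $Q$. Such a path uses each edge at most once, so
$$\bar\ell(Q)\ge\sum_{e\in Q\cap P}\bar\ell(e)\ge\bar\ell(P).$$
Reduction changes the cost of every $s$–$t$ path by the same constant. ∎

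*Proof of Theorem 3.* Let $P$ be the path from $s$ that follows $\sigma$. Fix $i$. Let the other players use $\sigma$ at their vertices on $P$, and $\tau_i$ at their vertices off $P$. By Proposition 7 and Lemma 8, $P$ is $\ell_i$-shortest in the resulting digraph. So $P\in\mathcal P_i$ for every $i$. ∎

*Proof of Corollary 2.* For $n=2$, the threats $\tau_1$ and $\tau_2$ are defined on the disjoint sets $V_2$ and $V_1$. One profile can therefore use $\sigma$ on $P$ and both threats off $P$. By the preceding proof, it is a terminal NE. ∎

## 3. Two-person equilibria that survive jumps

**Proposition 9.** *For every positive two-person game there is a linear order $\prec$ on $V$, independent of the initial vertex, with the following properties.*

*The vertices that can reach $t$ precede those that cannot. For every $s\neq t$ that can reach $t$, there is a profile $\pi$ whose play $P$ from $s$ is terminal and strictly $\prec$-decreasing. Moreover, for $i=1,2$, the path $P$ is a cheapest $s$–$t$ walk in the digraph $J_i$ with the following arcs:*

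* **(J1)** *the edges available to $i$ under $\pi$, with costs $\ell_i$;*
* **(J2)** *an arc $(u,w)$ of cost zero whenever $w\succeq u$ and a loop at $u$ is available to $i$;*
* **(J3)** *an arc $(u,w)$ of cost zero whenever $u\succ s$ and $w\succeq s$.*

*Proof.* Enlarge the game by adding a new terminal $t^*$. Give $t$ to player 1, with a loop and an edge to $t^*$, each of cost 1 for both players. Apply Section 2 to the enlarged game.

Because of the new loop, $\operatorname{Attr}_2(\{t^*\})=\{t^*\}$. Since $\operatorname{Attr}_i(\operatorname{Attr}_i(X))=\operatorname{Attr}_i(X)$, the rounds alternate between the players. Precisely, let $c=c(j)$ be 1 for odd $j$ and 2 for even $j$, and let $o=3-c$. Induction on $j$ gives
$$A_c^j=W_j,\qquad A_o^j=W_{j-1}.\tag{6}$$

List the vertices in the order $t^*,D_1,\dots,D_q,U$. Within $D_j$, sort by increasing $\varphi_{c(j)}$. Break all remaining ties arbitrarily. This defines $\prec$.

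By (2) with $k=c(j)$, every permitted edge strictly descends in $\prec$. In particular, every edge $\sigma(u)$ does.

Let $P^*$ be the path from $s$ that follows $\sigma$. It consists of an $s$–$t$ path $P$ followed by $(t,t^*)$. Let $\pi$ use $\sigma$ on $P^*$, and the threats $\tau_1,\tau_2$ elsewhere. The order and profile in the statement are the restrictions of $\prec$ and $\pi$ to the original game.

Call $u$ *$i$-low* if $\varphi_i(u)\le\varphi_i(w)$ for all $w\succeq u$.

**Claim.** *If an edge $(u,v)$ is available to $i$ and $v\succeq u$, then $u$ is $i$-low.*

This is clear for $u\in U$, so let $u\in D_j$. By (6), every vertex of $D_j$ owned by $o$ is undecided, so all its edges are permitted and descend. Thus $u$ is owned by $c$.

Suppose $i=c$, and let $w\succeq u$. If $w\in D_j$, then $\varphi_c(w)\ge\varphi_c(u)$ by the definition of the order. Otherwise $w\notin W_j=A_c^j$, and Lemma 6 gives the same inequality.

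Suppose $i=o$. The edge is then chosen by $\pi$. It does not descend, so it is $\tau_o(u)$ and differs from $\sigma(u)$. Since $u\notin A_o^j$, the definition of $\tau_o$ shows that $u$ is an $o$-reset. Hence $\varphi_o(u)=jK$. Every $w\succeq u$ lies outside $W_{j-1}=A_o^j$, so $\varphi_o(w)\ge jK$ by Lemma 6. This proves the claim.

Let $H_i$ consist of the edges available to $i$ in the enlarged game, together with an arc $(u,w)$ of cost zero whenever $u$ is $i$-low and $w\succeq u$. The added arcs have nonnegative reduced cost. By Proposition 7 and Lemma 8, $P$ is a cheapest $s$–$t$ walk in $H_i$. By the claim, $H_i$ contains all arcs of types (J1) and (J2).

It remains to consider an $s$–$t$ walk in $J_i$ that uses a (J3) arc. Let $(u,v)$ be its first arc with $v\succ s$. Then $u\preceq s$, so this arc has type (J1) or (J2), and it precedes every (J3) arc of the walk. By the claim, $u$ is $i$-low.

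Let $w$ be the head of the last (J3) arc. Then $w\succeq s\succeq u$. Replace the portion of the walk from $u$ to $w$ by the zero-cost arc $(u,w)$ of $H_i$. This does not increase the cost and produces a walk in $H_i$. So the original walk costs at least $\ell_i(P)$. ∎

## 4. Proof of Theorem 1

Give each one-player team a dummy partner who owns no vertex and has unit costs. We first decompose the digraph going forward from $s$, and then construct the play going backward from $t$.

### 4.1 Regions and gates

Put $X_0=\emptyset$ and $F_0=\{s\}$. For $j=1,2,\dots$, as long as $t\notin F_{j-1}$, perform *stage $j$*:

1. Choose a team $T_j$ that owns a vertex of $F_{j-1}$. Let $S_j$ be the set of all vertices of $F_{j-1}$ owned by $T_j$.
2. Let $R_j\supseteq S_j$ be the set of vertices reachable from $S_j$ by paths whose vertices are all owned by $T_j$ and lie outside $X_{j-1}$.
3. Put $X_j=X_{j-1}\cup R_j$. Let $F_j$ be the set of vertices outside $X_j$ that receive an edge from $X_j$.

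The sets $R_j$ are nonempty and pairwise disjoint. Each $F_j$ is nonempty, because $t$ is reachable from $s$ and $t\notin X_j$. So the process ends at a stage $h$ with $t\in F_h$.

We have
$$F_{j-1}\setminus S_j\subseteq F_j,\qquad\text{and}\qquad T_j\text{ owns no vertex of }F_j.\tag{7}$$
The inclusion is immediate. For the second statement, let $v\notin X_{j-1}$ be owned by $T_j$. If $v$ receives an edge from $X_{j-1}$, then $v\in S_j$. If it receives an edge from $R_j$, then $v\in R_j$. In neither case is $v$ in $F_j$.

Call the vertices of $F_0\cup\dots\cup F_h$ *gates*. The *birth* $\beta(b)$ of a gate $b$ is the least $j$ with $b\in F_j$. The definitions and (7) give three facts.

* The gates in $R_j$ are exactly the vertices of $S_j$, and their births are less than $j$.
* A gate $b$ of birth $j\ge1$ receives an edge from $R_j$ and none from $X_{j-1}$.
* If such a gate $b$ is not $t$, every edge from $R_j$ to $b$ joins different teams and so is refusable. Hence either $b$ has a loop, or $b$ has an edge to every vertex of $R_j$ that has an edge to $b$.

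### 4.2 The play

Start with $z=t$, and repeat the following until $z=s$.

Put $j=\beta(z)$ and $z_j=z$, and call stage $j$ *active*. Form a two-person game $\Gamma_j$ for the players of $T_j$, with vertex set $R_j\cup\{z_j\}$ and terminal $z_j$. Its edges are the edges of $G$ with tail in $R_j$, with their original costs, except that **each edge whose head is outside $R_j\cup\{z_j\}$ becomes a loop at its tail**. We identify each edge of $\Gamma_j$ with the edge of $G$ from which it came.

Let $\prec_j$ be the order given by Proposition 9 for $\Gamma_j$, and let $a_j$ be the $\prec_j$-least vertex of $S_j$.

Some vertex of $R_j$ has an edge to $z_j$, and every vertex of $R_j$ is reachable from $S_j$ inside $R_j$. So some vertex of $S_j$ can reach $z_j$ in $\Gamma_j$. By the first property of the order, $a_j$ can do so.

Let $\pi_j$ and $P_j$ be the profile and the $a_j$–$z_j$ path given by Proposition 9. Replace $z$ by $a_j$.

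Since $\beta(a_j)<j$, this procedure ends. The paths $P_j$, in increasing order of active stages, concatenate to an $s$–$t$ path $P$.

Each $P_j$ descends in $\prec_j$, so it meets $S_j$ only in $a_j$. The gates on $P$ are therefore exactly the endpoints of these segments, and their births strictly increase along $P$. For an active stage $j$, the gates before $z_j$ on $P$ lie in $X_j$, and those after $z_j$ have birth greater than $j$. Hence
$$z_j\text{ is the only vertex of }F_j\text{ on }P.\tag{8}$$

### 4.3 The profile

Define $\pi$ by the following rules.

1. At vertices of $P$, follow $P$.
2. At a gate $b$ off $P$, take a loop if there is one. Otherwise take an edge into $R_{\beta(b)}$. If stage $\beta(b)$ is active, choose this edge with the $\prec_{\beta(b)}$-largest possible head.
3. At a non-gate off $P$ that lies in $R_j$ for an active $j$, use $\pi_j$.
4. At all remaining vertices, choose arbitrarily.

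The play of $\pi$ is $P$. For active $j$, the profiles $\pi$ and $\pi_j$ agree on $R_j$, except possibly on $S_j\setminus\{a_j\}$. Each of these exceptional vertices is $\succ_j a_j$, and $\pi$ chooses there either a loop or an edge into $X_{j-1}$.

**Lemma 10.** *Let $j$ be active and let $i$ be any player. Every $a_j$–$t$ path $Q$ of edges available to $i$ under $\pi$ visits $z_j$. Its portion from $a_j$ to $z_j$ has $\ell_i$-cost at least $\ell_i(P_j)$.*

*Proof.* If $i\notin T_j$, then $i$ owns no vertex of $R_j$, so $Q$ begins with $P_j$.

Assume $i\in T_j$, and write $\prec$ for $\prec_j$. Let $J_i$ be the digraph of Proposition 9 for $\Gamma_j$, with initial vertex $a_j$ and profile $\pi_j$. We follow $Q$ and build a walk in $J_i$ of no greater cost.

By (7) and (8), every vertex of $F_j\setminus\{z_j\}$ is a nonterminal gate off $P$ that $i$ does not own. At such a vertex $Q$ must obey rule 2. Since $Q$ is a path to $t$, it cannot visit one at which rule 2 chooses a loop.

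Suppose $Q$ is at $u\in R_j$ and takes the edge $e=(u,b)$. Then $b\in X_j\cup F_j$.

First suppose $b\in R_j\cup\{z_j\}$. The edge $e$ is not a loop and does not enter $X_{j-1}$. So either $i$ owns $u$, or $u$ is not exceptional. In both cases $e$ is a (J1) arc, and we keep it.

Otherwise $Q$ begins an excursion outside $R_j$, of one of two kinds.

*Case A: $b\ne z_j$ is a gate of birth $j$.* Then $b$ has no loop, so it has an edge back to $u$. By rule 2, the next edge of $Q$ leads to a vertex $w\in R_j$ with $w\succeq u$.

*Case B: $b$ belongs to $Y=X_{j-1}\cup(F_{j-1}\setminus S_j)$.* Edges out of $X_{j-1}$ end in $X_{j-1}\cup F_{j-1}=Y\cup S_j$. The vertices of $F_{j-1}\setminus S_j$ lie in $F_j\setminus\{z_j\}$ and have birth less than $j$, so from them $Q$ moves into $X_{j-1}$. The set $Y$ contains neither $t$ nor $z_j$. Hence $Q$ eventually leaves $Y$, and it does so by entering a vertex $w\in S_j$. By the choice of $a_j$, we have $w\succeq a_j$.

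In both cases $Q$ returns to $R_j$, without meeting $z_j$ or $t$, at a vertex
$$w\succeq\min\nolimits_{\prec}\{u,a_j\}.$$
If $u\succ a_j$, then $(u,w)$ is a (J3) arc. If $u\preceq a_j$, then $w\succeq u$ and $u$ is not exceptional. In that case $e$ is a loop of $\Gamma_j$ available to $i$ under $\pi_j$, so $(u,w)$ is a (J2) arc. We replace the excursion by this arc of cost zero.

The path $Q$ is finite and ends outside $R_j$, and every excursion returns to $R_j$. So $Q$ must reach $z_j$. At that point we have built an $a_j$–$z_j$ walk in $J_i$ that costs no more than the corresponding portion of $Q$. By Proposition 9, it costs at least $\ell_i(P_j)$. ∎

Now let $Q$ be any $s$–$t$ path of edges available to a player $i$. Apply Lemma 10 to the active stages in increasing order, each time to the remaining part of $Q$. This splits $Q$ into consecutive portions and gives
$$\ell_i(Q)\ \ge\sum_{j\text{ active}}\ell_i(P_j)=\ell_i(P).$$
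Thus $\pi$ is a terminal NE.

### 4.4 Running time

Keep the current set $F_j$ in lists indexed by teams. The forward decomposition then scans each edge at most once.

The games $\Gamma_j$ have disjoint edge sets. It therefore suffices to carry out Proposition 9 in $O(m'\log m')$ operations on an enlarged two-person game with $m'$ edges.

For each of its two players $i$, maintain the following data across all rounds of Section 2:

* a heap of eligible vertices, keyed by tentative value;
* for each vertex, the number of its outgoing edges whose heads do not yet have a $\varphi_i$-value, and the running minimum or maximum over the other outgoing edges.

When $\varphi_i(v)$ is assigned, in either step, remove $v$ from the heap if it is present and scan its incoming edges. Each edge is scanned once per player and causes $O(1)$ heap operations.

The remaining work in Step 2 and the choice of threats are linear in total. Constructing $\prec$ takes one sort. Finally, rule 2 of Section 4.3 needs one scan of the edges out of the gates.

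The total is $O(m\log m)$, which completes the proof of Theorem 1. ∎

## 5. Proof of Corollary 4

We use Gallai's potential transformation [9]. Let $d_i(v)$ be the least $\ell_i$-cost of a possibly empty finite walk starting at $v$. It is finite because there is no negative cycle. The costs
$$\ell_i'(e)=\ell_i(e)+d_i(v)-d_i(u),\qquad e=(u,v),$$
are nonnegative. They change the cost of every $s$–$t$ path by the same constant, so they preserve equilibria.

For every $\varepsilon>0$, Theorem 1 gives a terminal NE for the costs $\ell_i'+\varepsilon$. There are finitely many profiles, so one profile is a terminal NE for a sequence of values $\varepsilon\to0$. Its inequalities against deviations with terminal play pass to the limit. Deviations with infinite play cost $+\infty$. This profile is therefore a terminal NE for $\ell'$, and hence for $\ell$.

In a terminal game every cycle has cost zero, so the last assertion follows. ∎

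This is consistent with the nonnegative example without an NE in [1], where a play ending in a zero-cost cycle is assigned a finite cost.
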